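\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\XX}{\mathfrak{X}_\zeta}
\let\epsilon\varepsilon
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
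\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Super-logarithmic weak mixing of self-affine tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the translation action on the tiling space of a primitive, strongly totally non-Pisot substitution of $\R^d$. Extending a theorem of Bufetov and Solomyak, Marshall-Maldonado obtained for these systems a rate of weak mixing of the form $(\log R)^{-\gamma}$. We prove the rate $\exp(-c(\log\log R)^2/\log\log\log R)$, which is faster than every power of $\log R$, and the corresponding uniform modulus of continuity for spectral measures. The bounds hold for all H\"older observables, with no assumption of diagonalizability or of polyhedral tiles, and they are new already for $d=1$. They rest on an elementary lower bound for the number of nonzero coefficients of an integer power series vanishing at an algebraic point. This bound also gives the same Fourier decay for Bernoulli convolutions in every algebraic base that is neither Pisot nor Salem.
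\end{abstract}

\maketitle

\section{Introduction}

Substitution tilings are standard models for solids that are ordered without being periodic. The diffraction of such a solid is governed by the spectrum of the translation action $(\phi_{\bs})_{\bs\in\R^d}$ on a space of tilings, and sharp peaks come from eigenvalues of this action. Whether there are any depends on the arithmetic of the linear map $L$ that inflates the tiles. Suppose that every eigenvalue of $L$ has a Galois conjugate of modulus greater than one which is not an eigenvalue of $L$. The substitution is then called \textit{strongly totally non-Pisot}, and the action is weakly mixing. One would like to know how little mass a spectral measure can give to a small cube, and how fast correlations decay on average.

The earlier results closest to ours are the following.
\begin{itemize}
\item In \cite{BS} A.~Bufetov and B.~Solomyak proved a log-H\"older modulus of continuity for the spectral measures when $d=1$. Their arithmetic input is that $\xi\lambda^n$ is far from the integers for at least $c\log N$ values of $n\le N$. A version for substitution $\Z$-actions is in \cite{BMS}.
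\item In \cite{MM} J.~Marshall-Maldonado treated every dimension, obtained bounds uniform in the spectral parameter, and deduced the rate of weak mixing $(\log R)^{-\gamma}$ for some $\gamma>0$. He assumes that $L$ is diagonalizable and that the observable is a Lipschitz cylindrical function. If $L$ is not a similarity, he also requires polyhedral tiles and a smooth observable.
\item In \cite{Tr} R.~Trevi\~no, and in \cite{ST} B.~Solomyak and R.~Trevi\~no, obtained H\"older bounds for typical deformations of a tiling. Such results do not apply to the self-affine tiling itself.
\item In \cite{MS} J.~Marshall-Maldonado and B.~Solomyak studied the borderline case of Salem numbers for $d=1$, where the known rates are much slower.
\item In \cite{GY} X.~Gao and C.~H.~Yip extended the count $c\log N$ to more general algebraic $\lambda$, and they discuss the difficulty of improving it. H.~Kaneko obtained $c(\log N)^{3/2}(\log\log N)^{-1/2}$ from the Subspace Theorem for a related count, when $\xi\notin\Q(\lambda)$ is a fixed algebraic number (see \cite[Remark 1.5]{GY}). For weak mixing one needs all real $\xi$, uniformly.
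\end{itemize}

Our purpose is to go beyond the logarithmic scale. For $R\ge100$ put
\[
\Psi(R)=\frac{(\log\log R)^2}{\log\log\log R},
\]
so that $e^{-c\Psi(R)}=o((\log R)^{-A})$ for all $c,A>0$. For every primitive, strongly totally non-Pisot substitution with finite local complexity, every H\"older function $f$ of zero mean and every $g\in L^2$, we show that
\[
\frac1{R^d}\int_{[-R,R]^d}\abs{\langle f\circ\phi_{\bs},g\rangle}^2\,d\bs\le C_f\norm{g}_2^2\,e^{-c\Psi(R)},
\]
and that the spectral measure of $f$ gives mass at most $C_fe^{-c\Psi(1/r)}$ to every cube of side $2r$. These statements form Theorem \ref{thm:main}. They follow from a bound for twisted Birkhoff integrals that is uniform in the tiling and in the frequency (Theorem \ref{thm:twisted}). We do not claim that the rate is sharp, and we do not obtain a power of $R$.

The gain is arithmetic: in Theorem \ref{thm:recurrence} we replace the count $\log N$ by $(\log N)^2/\log\log N$. The times at which a linear recurrence is far from the integers are detected by the nonzero coefficients of an integer power series that vanishes at an algebraic point $\alpha$. Liouville's inequality finds one nonzero coefficient in each interval $[M,CM]$, and this is essentially the argument of \cite{BS,MM,GY}. We find $c\log M$ of them in each interval $[M,M\log M]$. If there were fewer, Dirichlet's theorem would place all their positions close to multiples of one large integer $u$. That part of the series would then be a sparse polynomial in $\alpha^u$ with coefficients of small height, and an auxiliary polynomial rules this out.

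The scheme of the auxiliary polynomial comes from Mahler's method \cite{Ma}. T.~Tanaka \cite{Ta} applied that method to series $\sum\alpha^{r_k}$ for which $r_{k+1}/r_k$ tends to an integer greater than one, while general lacunary series were treated by P.~Corvaja and U.~Zannier \cite{CZ} with the Subspace Theorem. Choosing a modulus that turns a sparse polynomial into a polynomial in two variables is a device from the study of irreducibility, see \cite{FFK}. Our multiplicity estimate is a variant of the differentiation arguments used for Diophantine approximation in function fields \cite{Ko,Os}. The passage from arithmetic to dynamics uses the matrix products of \cite{BS,MM}.

Section 2 fixes notation and collects the standard facts we use. Section 3 contains lemmas on twisted averages and the multiplicity estimate. The key result on power series is proved in Section 4, and Section 5 applies it to linear recurrences and Bernoulli convolutions. The bounds for tilings are proved in Section 6.

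\section{Background on tiling spaces and algebraic numbers}

We write $e[x]=e^{2\pi ix}$, and $\norm{x}_{\R/\Z}$ for the distance from $x\in\R$ to $\Z$. The space $\R^d$ carries the Euclidean norm $\abs{\cdot}$, and $\norm{L}$ is the associated operator norm. We put $C_R=[-R,R]^d$ and $C_r^{\om}=\om+C_r$.

\subsection{Substitutions}
General references are \cite{So,Ro}. Fix \textbf{prototiles} $T_1,\dots,T_m$, that is, labelled compact sets $\Omega_1,\dots,\Omega_m\subset\R^d$, each the closure of its nonempty interior. A \textbf{tile} is a translate $T_j+\bx$, and its \textbf{support} is $\Omega_j+\bx$. A family of tiles whose supports have disjoint interiors is a \textbf{patch} if it is finite, and a \textbf{tiling} if it covers $\R^d$.

Let $L$ be a linear map of $\R^d$ whose eigenvalues all have modulus greater than one, and let $\theta=\abs{\det L}$. A \textbf{substitution} $\zeta$ with expansion $L$ assigns to each $T_j$ a patch $\zeta(T_j)$ with support $L\Omega_j$. It acts on tiles by $\zeta(T_j+\bx)=\zeta(T_j)+L\bx$, and hence on patches and tilings. A translate of $\zeta^n(T_j)$ is a \textbf{supertile of order} $n$. The \textbf{tiling space} $\XX$ consists of the tilings all of whose patches are contained in supertiles, and $\R^d$ acts on it by $\phi_{\bs}(\bX)=\bX-\bs$.

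Throughout, $\zeta$ is \textbf{primitive} (for some $n$, every $\zeta^n(T_j)$ contains tiles of all types) and has \textbf{finite local complexity} (up to translation, only finitely many patches of any given bounded diameter occur in $\XX$). We use the following standard facts; besides \cite{So,Ro}, see \cite[Propositions 1.1 and 1.2]{Pr} and \cite[Theorem 4.1]{LMS}.
\begin{itemize}
\item The space $\XX$ is nonempty and compact, it has a unique $\phi$-invariant probability measure $\mu$, and $\zeta(\XX)=\XX$.
\item In each $\bX\in\XX$, the translates of any given supertile occur with bounded gaps.
\item Each $\partial\Omega_j$ has Lebesgue measure zero.
\end{itemize}
In particular, for every $n$, each $\bX\in\XX$ is a union of supertiles of order $n$ whose supports overlap in null sets.

\begin{definition}[{\cite[Definition 3.8]{MM}}]
The substitution $\zeta$ is \textbf{strongly totally non-Pisot} if each eigenvalue of $L$ is an algebraic integer with a Galois conjugate $\lambda'$ such that $\abs{\lambda'}>1$ and $\lambda'$ is not an eigenvalue of $L$.
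\end{definition}

This is the case, for example, when $L$ is the dilation by $(1+\sqrt{13})/2$.

\subsection{H\"older functions}
\begin{definition}
Let $0<\kappa\le1$. A function $f:\XX\to\C$ is \textbf{$\kappa$-H\"older} if there is $B\ge0$ such that
\begin{itemize}
\item $\abs{f(\phi_{\bs}\bX)-f(\bX)}\le B\abs{\bs}^\kappa$ for all $\bX$ and $\bs$;
\item $\abs{f(\bX)-f(\bY)}\le B\rho^{-\kappa}$ whenever $\rho\ge1$ and the tiles meeting the closed ball of radius $\rho$ about $\bzero$ are the same in $\bX$ and in $\bY$.
\end{itemize}
We write $\norm{f}_{C^\kappa}$ for the sum of $\norm{f}_\infty$ and the least such $B$.
\end{definition}

Every function that is H\"older for the usual tiling metric has this property. The Lipschitz \textbf{cylindrical functions} of \cite{MM} have the form
\begin{equation}\label{eq:cyl}
f(\bX)=\sum_{T_i+\bx\in\bX}\psi_i(-\bx),
\end{equation}
where $\psi_i$ is Lipschitz on $\R^d$ and vanishes outside the interior of $\Omega_i$. They are $1$-H\"older, with norm at most $3\max_i\norm{\psi_i}_{\mathrm{Lip}}$.

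\subsection{Spectral measures and twisted Birkhoff integrals}
For $f,g\in L^2(\XX,\mu)$, the \textbf{spectral measure} $\sigma_{f,g}$ is the complex measure on $\R^d$ with
\[
\langle f\circ\phi_{\bs},g\rangle=\int e[-\om\cdot\bs]\,d\sigma_{f,g}(\om).
\]
Its total variation is at most $\norm{f}_2\norm{g}_2$, and $\sigma_f=\sigma_{f,f}$ is positive. The \textbf{twisted Birkhoff integral} is
\[
S_R^f(\bX,\om)=\int_{C_R}e[\om\cdot\bs]f(\phi_{\bs}\bX)\,d\bs.
\]
The next lemma is well known (compare \cite[Sections 2 and 5]{MM}).

\begin{lemma}\label{lem:spectral}
For all $R>0$ and $\om\in\R^d$,
\begin{gather*}
\sigma_f\big(C^{\om}_{1/(4R)}\big)\le R^{-2d}\norm{S^f_R(\cdot,\om)}_2^2,\\
\int_{C_R}\abs{\langle f\circ\phi_{\bs},g\rangle}^2d\bs\le\norm{f}_2\norm{g}_2^2\,\sup_{\om'}\norm{S^f_R(\cdot,\om')}_2.
\end{gather*}
\end{lemma}

\begin{proof}
We have
\[
\norm{S^f_R(\cdot,\om)}_2^2=\int\Big|\int_{C_R}e[(\om-\om')\cdot\bs]\,d\bs\Big|^2d\sigma_f(\om'),
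\]
and $\int_{-R}^Re[ys]\,ds\ge R$ for $\abs{y}\le1/(4R)$. This gives the first inequality. By Fubini's theorem, the left side of the second equals $\int\langle S^f_R(\cdot,\om'),g\rangle\,d\overline{\sigma_{f,g}}(\om')$, and the inequality follows.
\end{proof}

\subsection{Diophantine tools}\label{sec:tools}
We use two consequences of the pigeonhole principle.
\begin{itemize}
\item \textbf{Dirichlet's theorem.} Given $y_1,\dots,y_s\in\R$ and an integer $Q\ge1$, there is an integer $1\le q\le Q^s$ with $\norm{qy_i}_{\R/\Z}\le1/Q$ for all $i$.
\item \textbf{Siegel's lemma} \cite[Lemma 2.9.1]{BG}. A system of at most $U/2$ homogeneous linear equations in $U$ unknowns, with integer coefficients of modulus at most $B$, where $B\ge1$, has a nonzero integer solution with entries of modulus at most $UB$.
\end{itemize}

The \textbf{length} $\len(A)$ of a polynomial or Laurent polynomial $A$ is the sum of the moduli of its coefficients. It is subadditive and submultiplicative. Let $\alpha\ne0$ be an algebraic number of degree $\Delta$, let $a_0\ge1$ be the leading coefficient of its minimal polynomial over $\Z$, and let $\K=\Q(\alpha)$. By an \textbf{absolute value} $\abs{\cdot}_v$ on $\K$ we mean an extension of the usual absolute value, or of a standard $p$-adic one, on $\Q$. Thus $\abs{n}_v\le\abs{n}$ for $n\in\Z$. The completion is denoted by $\K_v$.

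\begin{lemma}\label{lem:liouville}
There is $h=h(\alpha)\ge1$ with the following properties. Let $E\ge0$ be an integer and let $A\in\Z[z,z^{-1}]$ have all its exponents in $[-E,E]$.
\begin{enumerate}
\item[(i)] If $A(\alpha)\ne0$, then $\big|\log\abs{A(\alpha)}_v\big|\le h(E+\log\len(A))$ for every absolute value $\abs{\cdot}_v$.
\item[(ii)] The coordinates of $a_0^{2E}\alpha^EA(\alpha)$ in the basis $1,\alpha,\dots,\alpha^{\Delta-1}$ are integers of modulus at most $\len(A)e^{hE}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Liouville's inequality. The absolute logarithmic Weil height satisfies $\hgt(A(\alpha))\le2E\hgt(\alpha)+\log\len(A)$, and $\big|\log\abs{x}_v\big|\le\Delta\hgt(x)$ for nonzero $x\in\K$; see \cite[Section 1.5]{BG}. For (ii), note that multiplication by $a_0\alpha$ has an integer matrix in the given basis, and that $a_0^{2E}\alpha^j=a_0^{2E-j}(a_0\alpha)^j$ for $0\le j\le2E$.
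\end{proof}

\section{Preliminary results}

A tiling in $\XX$ contains $d+1$ translates of $T_1$ at affinely independent positions. By primitivity, this patch occurs in all supertiles of large order. Moreover, $L^n\Omega_j$ contains arbitrarily large balls as $n\to\infty$. We may therefore fix an integer $\ell\ge1$ and a basis $\bv_1,\dots,\bv_d$ of $\R^d$ such that, for every $j$:
\begin{itemize}
\item for each $i$, the patch $\zeta^\ell(T_j)$ contains two translates of $T_1$ differing by $\bv_i$;
\item some tile of $\zeta^\ell(T_j)$ has its support in the interior of $L^\ell\Omega_j$.
\end{itemize}

\subsection{Boundaries of tiles}
\begin{lemma}\label{lem:boundary}
There is $b>0$ such that the $\epsilon$-neighbourhood of $\partial\Omega_j$ has volume $\mathcal O(\epsilon^b)$ for $0<\epsilon\le1$.
\end{lemma}

\begin{proof}
Call a tile of $\zeta^{\ell t}(T_j)$ peripheral if it meets $\partial(L^{\ell t}\Omega_j)$, and let $V_t$ be the total volume of these tiles. A peripheral tile of $\zeta^{\ell(t+1)}(T_j)$ belongs to $\zeta^\ell(T)$ for some peripheral tile $T$ of $\zeta^{\ell t}(T_j)$, and it does not lie in the interior of the support of $\zeta^\ell(T)$. By the choice of $\ell$, we get $V_{t+1}\le\eta\theta^\ell V_t$ with a constant $\eta\in(0,1)$. So there are $\mathcal O(\eta^t\theta^{\ell t})$ peripheral tiles, and the $1$-neighbourhood of $\partial(L^{\ell t}\Omega_j)$ has volume $\mathcal O(\eta^t\theta^{\ell t})$. Its preimage under $L^{\ell t}$ has volume $\mathcal O(\eta^t)$ and contains the $\norm{L}^{-\ell t}$-neighbourhood of $\partial\Omega_j$.
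\end{proof}

\subsection{Twisted averages over supertiles}
For $0\le k\le n$ define the $m\times m$ matrix
\[
\Pi_{k,n}(\om)(j,i)=\frac{\vol\Omega_i}{\theta^{n-k}\vol\Omega_j}\sum_{\bx:\ T_i+\bx\in\zeta^{n-k}(T_j)}e[\om\cdot L^k\bx].
\]
These are the matrix products of \cite{BS,MM}, normalized by volume. Decomposing supertiles gives
\begin{equation}\label{eq:cocycle}
\Pi_{k,n}(\om)=\Pi_{l,n}(\om)\Pi_{k,l}(\om)\qquad(k\le l\le n).
\end{equation}
The matrix $\mathcal P=\Pi_{0,1}(\bzero)$ is primitive and stochastic, and $\Pi_{k,n}(\bzero)=\mathcal P^{n-k}$. Denote by $\norm{\cdot}_\infty$ the maximum norm on $\C^m$ and the induced operator norm. Then $\norm{\Pi_{k,n}(\om)}_\infty\le1$.

\begin{lemma}\label{lem:contraction}
There is $\mathfrak m\in(0,1)$ such that for all $\om\in\R^d$, $l\ge0$ and $1\le i\le d$,
\[
\norm{\Pi_{l,l+\ell}(\om)}_\infty\le1-\mathfrak m\norm{\om\cdot L^l\bv_i}_{\R/\Z}^2.
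\]
\end{lemma}

\begin{proof}
In each row, the moduli of the individual terms add up to $1$. The entry $(j,1)$ contains two terms of modulus $\vol\Omega_1/(\theta^\ell\vol\Omega_j)$ whose ratio is $e[\om\cdot L^l\bv_i]$. Apply $\abs{1+e[y]}\le2-\norm{y}_{\R/\Z}^2$ to this pair.
\end{proof}

If $\bX\in\XX$ contains the supertile $\mathcal T=\zeta^n(T_j)+\by$, put
\[
I^f(\bX,\mathcal T,\om)=\frac1{\theta^n\vol\Omega_j}\int_{L^n\Omega_j+\by}e[\om\cdot\bs]f(\phi_{\bs}\bX)\,d\bs.
\]

\begin{lemma}\label{lem:approx}
Let $\norm{f}_{C^\kappa}\le1$. For every $k\ge1$ and $\om\in\R^d$ there is $\ba_k(\om)\in\C^m$ with $\norm{\ba_k(\om)}_\infty\le1$ such that, whenever $n\ge k$ and $\mathcal T=\zeta^n(T_j)+\by\subset\bX$,
\[
I^f(\bX,\mathcal T,\om)=e[\om\cdot\by]\,\big(\Pi_{k,n}(\om)\ba_k(\om)\big)_j+\mathcal O(e^{-\beta k}).
\]
Here $\beta>0$ and the implied constant depend only on $\zeta$ and $\kappa$.
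\end{lemma}

\begin{proof}
Choose $\bX_i\in\XX$ containing $\zeta^k(T_i)$, and let the $i$th entry of $\ba_k(\om)$ be $I^f(\bX_i,\zeta^k(T_i),\om)$. Fix $\lambda_0>1$ with $\norm{L^{-k}}=\mathcal O(\lambda_0^{-k})$, and put $\rho=\lambda_0^{k/2}$.

Suppose that $\zeta^k(T_i)+\by'\subset\bX$. If $\bs\in L^k\Omega_i$ is at distance more than $\rho$ from the boundary, then $\phi_{\by'+\bs}\bX$ and $\phi_{\bs}\bX_i$ have the same tiles meeting the ball of radius $\rho$ about $\bzero$. The values of $f$ at these two tilings thus differ by at most $\rho^{-\kappa}$. The remaining points $\bs$ are sent by $L^{-k}$ into the $\mathcal O(\rho^{-1})$-neighbourhood of $\partial\Omega_i$. By Lemma \ref{lem:boundary} they form a proportion $\mathcal O(\rho^{-b})$ of $L^k\Omega_i$. Hence
\[
I^f(\bX,\zeta^k(T_i)+\by',\om)=e[\om\cdot\by']\,\ba_k(\om)_i+\mathcal O(\rho^{-\kappa}+\rho^{-b}).
\]
Now $\mathcal T$ is the union of the supertiles $\zeta^k(T_i)+L^k\bx+\by$ with $T_i+\bx\in\zeta^{n-k}(T_j)$. Averaging over them, with weights proportional to volume, gives the claim.
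\end{proof}

\subsection{A multiplicity estimate for sparse polynomials}
We write $\ord$ for the order of vanishing at $w=0$, and $\vartheta=w\,d/dw$.

\begin{lemma}\label{lem:zero}
Let $H,D,s\ge1$ be integers. Let $\varphi\in\C[w]$ have at most $s$ nonzero terms, one of which has exponent $p^*>H$. If $P\in\C[w,Y]$ is nonzero, $\deg_wP\le H$ and $\deg_YP\le D$, then
\[
\ord P(w,\varphi(w))\le H+D\max(5sDH,p^*).
\]
In particular, $P(w,\varphi(w))\neq0$.
\end{lemma}

\begin{proof}
We may assume that $\varphi$ has exactly $s$ terms, with exponents $p_1,\dots,p_s$. For $A\in\C[w,Y]$ write $\widetilde A=A(w,\varphi(w))$. The irreducible factors of $P$ that do not involve $Y$ contribute at most $H$ to the order. There are at most $D$ other factors, counted with multiplicity. Let $W$ be one of them, and suppose that $w^t$ divides $\widetilde W$ for some integer $t>5sDH$. It suffices to show that $t\le p^*$.

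Consider the derivation $\partial A=w(W_YA_w-W_wA_Y)$, where the subscripts $w$ and $Y$ denote partial derivatives. By the chain rule,
\begin{equation}\label{eq:chain}
\widetilde{\partial A}=\widetilde{W_Y}\,\vartheta\widetilde A-\widetilde{A_Y}\,\vartheta\widetilde W\equiv\widetilde{W_Y}\,\vartheta\widetilde A\pmod{w^t},
\end{equation}
because $\vartheta$ preserves the ideal $(w^t)$. Put $\mathcal L_j=(\vartheta-p_1)\cdots(\vartheta-p_j)$, and define
\[
A_0=Y,\qquad A_{j+1}=W_Y\,\partial A_j-2jA_j\,\partial W_Y-p_{j+1}W_Y^2A_j.
\]
Induction and \eqref{eq:chain} give
\begin{equation}\label{eq:Aj}
\widetilde{A_j}\equiv\big(\widetilde{W_Y}\big)^{2j}\mathcal L_j\varphi\pmod{w^t}.
\end{equation}
Since $\mathcal L_s\varphi=0$, the polynomial $\widetilde{A_s}$ is divisible by $w^t$. The derivation $\partial$ raises the degrees in $w$ and $Y$ by at most $H$ and $D$ respectively, so $\deg_wA_s\le2sH$ and $\deg_YA_s\le2sD+1$.

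Suppose that $W$ does not divide $A_s$. Then the ideal $(W,A_s)$ contains a nonzero element of $\C[w]$ of degree at most
\[
D\cdot2sH+H(2sD+1)\le5sDH,
\]
namely the resultant with respect to $Y$, or $A_s$ itself if it does not involve $Y$. Substituting $Y=\varphi(w)$ shows that this element is divisible by $w^t$, which is impossible.

Hence $W$ divides $A_s$. On a small disc avoiding $0$, choose a holomorphic function $y(w)$ with $W(w,y(w))=0$ and $W_Y(w,y(w))\ne0$. With $y$ in place of $\varphi$, the congruences \eqref{eq:chain} and \eqref{eq:Aj} become equalities, and so $\mathcal L_sy=0$. The solutions of this equation are the linear combinations of $w^{p_1},\dots,w^{p_s}$. Thus $y$ is a polynomial. Being irreducible, $W$ is a constant multiple of $Y-y(w)$, and in particular $\deg y\le H$. The coefficient of $w^{p^*}$ in $\varphi-y$ is therefore nonzero, and $t\le p^*$.
\end{proof}

\section{Power series vanishing at an algebraic point}

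We keep the notation of Section \ref{sec:tools}. The next theorem is the main step of the paper. Its condition (c) excludes series such as the product of the minimal polynomial of $\alpha$ with a very lacunary series.

\begin{theorem}\label{thm:digits}
Let $\alpha$ be algebraic and let $\abs{\cdot}_v$ be an absolute value on $\K=\Q(\alpha)$ with $0<\abs{\alpha}_v<1$. There exist $c_0,M_0>0$, depending only on $\alpha$ and $v$, with the following property. Let $M\ge M_0$ be an integer and let $(b_n)_{n\ge0}$ be integers such that
\begin{enumerate}
\item[(a)] $\abs{b_n}\le\exp\sqrt{M+n}$ for all $n\geq0$;
\item[(b)] $\sum_{n\ge0}b_n\alpha^n=0$ in $\K_v$;
\item[(c)] $\Sigma(x):=\sum_{0\le n<x}b_n\alpha^n\ne0$ for every real $x\ge M$.
\end{enumerate}
Then $b_n\ne0$ for at least $c_0\log M$ integers $n\in[M,M\log M)$.
\end{theorem}

\begin{proof}
Let $h$ be as in Lemma \ref{lem:liouville} and put $a=-\log\abs{\alpha}_v$. That lemma, applied to $A=z$, gives $0<a\le h$. Choose, in this order, integers
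\[
\Gamma>\frac{4h}a,\qquad D>\frac{32\Delta h}a\ \text{ with }\ 2\Delta\mid D,\qquad Q\ge\frac{60h^2D}a,
\]
and set
\[
c_0=\min\Big(\frac1{3\log Q},\frac1{56\Gamma D^3}\Big).
\]
Note that $Q\ge60h$. Throughout the proof, $M$ is large in terms of these constants.

For $x\ge M$, conditions (a) and (b) give $\abs{\Sigma(x)}_v\le\sum_{n\ge x}e^{\sqrt{2n}-an}\le e^{-ax/2}$. The polynomial $\sum_{n<x}b_nz^n$ has degree at most $x$ and length at most $e^x$. By (c) and Lemma \ref{lem:liouville}(i), we obtain
\begin{equation}\label{eq:partial}
e^{-2hx}\le\abs{\Sigma(x)}_v\le e^{-ax/2}\qquad(x\ge M).
\end{equation}
Consequently,
\begin{equation}\label{eq:nogap}
\Sigma(x')\ne\Sigma(x)\quad\text{whenever }x\ge M\text{ and }x'\ge\Gamma x.
\end{equation}
Put $M'=M\log M$, $\mathcal N=\{n\in[M,M'):b_n\ne0\}$ and $s=\#\mathcal N$. By \eqref{eq:nogap}, $s\ge1$. Assume, for a contradiction, that $s<c_0\log M$.

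\medskip
\noindent\textbf{Step 1: aligning the exponents.}
Dirichlet's theorem gives an integer $1\le q\le Q^s\le M^{1/3}$ and integers $p_n$ such that
\[
\Big|\frac{qn}M-p_n\Big|\le\frac1Q\qquad(n\in\mathcal N).
\]
Clearly $1\le p_n\le2q\log M$. Put $u=\floor{M/q}$, $E=\floor{3u/Q}$ and $r_n=n-p_nu$. Then
\[
\frac M2\le qu\le M,\qquad u\ge\frac{M^{2/3}}2,\qquad\frac{M^{2/3}}Q\le E<\frac u2,
\]
and
\[
\abs{r_n}\le\frac M{qQ}+p_n\le\frac{2u}Q+2M^{1/3}\log M\le\frac{3u}Q.
\]
So $\abs{r_n}\le E$. Define
\[
\Phi(z,w)=\sum_{n\in\mathcal N}b_nz^{r_n}w^{p_n},\qquad\varphi(w)=\Phi(\alpha,w)\in\K[w],\qquad w_0=\alpha^u.
\]
The polynomial $\varphi$ has at most $s$ terms, and
\begin{equation}\label{eq:phi}
\varphi(w_0)=\Sigma(M')-\Sigma(M),\qquad\len(\Phi)\le s\,e^{\sqrt{2M'}}\le e^E.
\end{equation}

\medskip
\noindent\textbf{Step 2: the auxiliary polynomial.}
Put $H=Dq$ and $J=D^2q/(2\Delta)$, an integer which is at least $2$. We look for a nonzero $P\in\Z[w,Y]$ with $\deg_wP\le H$ and $\deg_YP\le D$ such that
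\[
G(w)=P(w,\varphi(w))=\sum_tG_tw^t
\]
satisfies $G_t=0$ for $0\le t<J$. There are $U=(H+1)(D+1)$ unknown coefficients, and $2\Delta J\le U\le e^E$.

For $j\le D$, the coefficient of $w^t$ in $w^i\Phi(z,w)^j$ is an integer Laurent polynomial in $z$, with exponents in $[-DE,DE]$ and length at most $e^{DE}$. By Lemma \ref{lem:liouville}(ii), each condition $G_t=0$ amounts to $\Delta$ linear equations with integer coefficients of modulus at most $e^{(h+1)DE}$. Siegel's lemma provides a solution $P\ne0$ with
\begin{equation}\label{eq:lenP}
\len(P)\le U^2e^{(h+1)DE}\le e^{3hDE}\le\min\big(e^{aM/4},e^{DM}\big).
\end{equation}
The last inequality uses $E\le3M/Q$ and the choice of $Q$.

\medskip
\noindent\textbf{Step 3: the order of $G$.}
Let $x=(H+\frac12)u$ and $x'=(2\Gamma H+\frac12)u$. Then $x\ge M$ and $\Gamma x\le x'\le3\Gamma DM\le M'$. Since $\abs{r_n}<u/2$, an index $n\in\mathcal N$ lies in $[x,x')$ exactly when $H<p_n\le2\Gamma H$. So the terms of $\varphi$ with exponent in $(H,2\Gamma H]$, evaluated at $w_0$, add up to $\Sigma(x')-\Sigma(x)$. This is nonzero by \eqref{eq:nogap}. Hence $\varphi$ has a nonzero term with exponent $p^*\in(H,2\Gamma H]$.

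Embed $\K$ in $\C$ and apply Lemma \ref{lem:zero}. It shows that $G\ne0$ and that $\tau=\ord G$ satisfies
\[
J\le\tau\le H+D\max(5sDH,2\Gamma H)\le6\Gamma D^3sq.
\]
By the choice of $c_0$,
\begin{equation}\label{eq:tau}
(\tau+1)u\le7\Gamma D^3sM\le M'/8.
\end{equation}

\medskip
\noindent\textbf{Step 4: the first term of $G$ dominates.}
The Laurent polynomial $P(w,\Phi(z,w))$ has integer coefficients and length at most $\len(P)e^{DE}\le e^{4hDE}$, and its exponents in $z$ lie in $[-DE,DE]$. By Lemma \ref{lem:liouville}(i), every nonzero $G_t$ satisfies
\[
\big|\log\abs{G_t}_v\big|\le5h^2DE\le\frac{15h^2D}Q\,u\le\frac{au}4.
\]
As $\abs{w_0}_v=e^{-au}$, it follows that
\[
\Big|\sum_{t>\tau}G_tw_0^{t-\tau}\Big|_v\le2e^{-3au/4}\le\tfrac12\abs{G_\tau}_v.
\]
Therefore
\begin{equation}\label{eq:G}
2e^{-a(\tau+1)u}\le\abs{G(w_0)}_v\le\tfrac12e^{-a(\tau-1)u}.
\end{equation}

\medskip
\noindent\textbf{Step 5: a nonzero number that is too small.}
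Let $\Xi=P(w_0,-\Sigma(M))\in\K$. By \eqref{eq:partial} and \eqref{eq:phi}, the numbers $w_0$, $\Sigma(M)$ and $\varphi(w_0)$ have $v$-absolute value at most $1$, and $\varphi(w_0)$ differs from $-\Sigma(M)$ by $\Sigma(M')$. Using \eqref{eq:partial}, \eqref{eq:lenP}, \eqref{eq:tau} and \eqref{eq:G}, we get
\begin{align*}
\abs{\Xi-G(w_0)}_v&\le D\len(P)\abs{\Sigma(M')}_v\le De^{aM/4-aM'/2}\\
&\le e^{-aM'/8}\le\tfrac12\abs{G(w_0)}_v.
\end{align*}
Thus $\Xi\ne0$, and
\begin{equation}\label{eq:upper}
\abs{\Xi}_v\le e^{-a(\tau-1)u}\le e^{-aJu/2}\le\exp\Big(-\frac{aD^2M}{8\Delta}\Big).
\end{equation}

On the other hand, $\Xi$ is the value at $\alpha$ of the integer polynomial
\[
P\Big(z^u,-\sum_{n<M}b_nz^n\Big).
\]
Its degree is at most $Hu+DM\le2DM$, and its length is at most $\len(P)e^{DM}\le e^{2DM}$. Lemma \ref{lem:liouville}(i) gives $\abs{\Xi}_v\ge e^{-4hDM}$. Since $D>32\Delta h/a$, this contradicts \eqref{eq:upper}.
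\end{proof}

\section{Linear recurrences modulo one}

Let $\chi(X)=\sum_{i=0}^d\chi_iX^i\in\R[X]$ be monic of degree $d\geq1$. Multiple roots are allowed. A \textbf{$\chi$-recurrence} is a real sequence $x=(x_n)_{n\ge0}$ with $\sum_i\chi_ix_{n+i}=0$ for all $n\ge0$. We put $\norm{x}=\max_{0\le i<d}\abs{x_i}$.

\begin{theorem}\label{thm:recurrence}
Suppose that every root $\lambda$ of $\chi$ is algebraic, has modulus greater than one, and satisfies at least one of the following conditions:
\begin{enumerate}
\item[(1)] $\lambda$ has a Galois conjugate $\lambda'$ with $\abs{\lambda'}>1$ and $\chi(\lambda')\ne0$;
\item[(2)] $\lambda$ is not an algebraic integer.
\end{enumerate}
Then there exist $\delta,c_1,N_0>0$, depending only on $\chi$, such that for every integer $N\ge N_0$ and every $\chi$-recurrence $x$ with $\exp(-N^{1/5})\le\norm{x}\le\exp(N^{1/5})$,
\[
\#\Big\{n:\ \tfrac12\sqrt N\le n<N,\ \norm{x_n}_{\R/\Z}\ge\delta\Big\}\ge c_1\frac{(\log N)^2}{\log\log N}.
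\]
\end{theorem}

\begin{proof}
All constants in this proof depend only on $\chi$, and $N$ is large. Fix a nonzero $p\in\Z[X]$, of degree $t$, that is divisible by $\chi$ in $\R[X]$. Put
\[
p^*(z)=z^tp(1/z),\qquad\chi^*(z)=z^d\chi(1/z),\qquad\delta=1/\len(p).
\]
We have $\sum x_nz^n=Z(z)/\chi^*(z)$ for a polynomial $Z$ of degree less than $d$, which depends linearly and injectively on $x$. Then $V=Zp^*/\chi^*$ is a polynomial of degree less than $t$.

Write $x_n=K_n+\epsilon_n$ with $K_n\in\Z$ and $\abs{\epsilon_n}=\norm{x_n}_{\R/\Z}$. The function $\mathcal E(z)=\sum\epsilon_nz^n$ is holomorphic in the unit disc. Consider the series
\begin{equation}\label{eq:F}
F(z)=\sum_{n\ge0}F_nz^n:=p^*(z)\sum_{n\ge0}K_nz^n=V(z)-p^*(z)\mathcal E(z).
\end{equation}
Its coefficients are integers, they are $\mathcal O(1+\norm{x})$, and
\begin{equation}\label{eq:Fn}
\abs{F_n}\le\len(p)\max_{n-t\le i\le n}\abs{\epsilon_i}\qquad(n\ge t).
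\end{equation}

For a root $\lambda$ of $\chi$, let $\rho_\lambda$ be its multiplicity as a root of $p$. With $\vartheta=z\,d/dz$, consider the linear forms
\[
x\longmapsto(\vartheta^jV)(1/\lambda),\qquad\chi(\lambda)=0,\quad0\le j<\rho_\lambda.
\]
If they all vanish at $x$, then $Z/\chi^*=V/p^*$ has no pole at any zero of $\chi^*$. Since $\deg Z<d=\deg\chi^*$, this forces $Z=0$ and $x=0$. The maximum of the moduli of these forms is therefore a norm on the space of $\chi$-recurrences. So for our sequence $x$ we can choose $\lambda$ and $j<\rho_\lambda$ with
\begin{equation}\label{eq:large}
\abs{(\vartheta^jV)(1/\lambda)}\ge c\norm{x}\ge c\exp(-N^{1/5}),
\end{equation}
where $c>0$ is a constant. Put $\alpha=1/\lambda$, and let $b_n=n^jF_n$ be the coefficients of $\vartheta^jF$ (with $0^0=1$). We check the hypotheses of Theorem \ref{thm:digits} for every integer $M\ge\sqrt N$.

\smallskip
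\noindent\textbf{Condition (a).} We have $\abs{b_n}=\mathcal O((n+1)^t\exp(N^{1/5}))$, while $\sqrt{M+n}\ge\frac12(N^{1/4}+\sqrt n)$.

\smallskip
\noindent\textbf{Condition (b).} In case (1), let $\abs{\cdot}_v$ be induced by the embedding of $\Q(\lambda)$ in $\C$ that sends $\lambda$ to $\lambda'$. Then $\abs{\alpha}_v<1$. The polynomial $p^*$ vanishes to order $\rho_\lambda$ at $1/\lambda'$, and $\chi^*(1/\lambda')\ne0$. So $F=p^*\cdot(Z/\chi^*-\mathcal E)$ vanishes there to order at least $\rho_\lambda>j$. Hence $\sum b_n(\lambda')^{-n}=0$, which is (b).

In case (2), choose a non-archimedean absolute value with $\abs{\lambda}_v>1$. Every series in $\Z[[z]]$ then converges at $\alpha$ in $\K_v$. By \eqref{eq:F} and the Leibniz rule, $\vartheta^jF$ is a combination of $p^*,\vartheta p^*,\dots,\vartheta^jp^*$ with coefficients in $\Z[[z]]$. These polynomials vanish at $\alpha$, so (b) holds again.

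\smallskip
\noindent\textbf{Condition (c).} Here we regard $\alpha=1/\lambda$ as a complex number. As $p^*\mathcal E$ vanishes to order at least $\rho_\lambda$ at $\alpha$, the complex series $\sum b_n\alpha^n$ has sum $(\vartheta^jV)(\alpha)$. By \eqref{eq:Fn}, any tail of this series starting at $\sqrt N$ or later has modulus at most $\len(p)\sum_{n\ge\sqrt N}n^t\abs{\lambda}^{-n}$. This is smaller than the right side of \eqref{eq:large}, so the corresponding partial sums are nonzero.

\smallskip
We may fix one $v$ for each $\lambda$, so $c_0$ and $M_0$ can be taken to depend only on $\chi$. Apply Theorem \ref{thm:digits} with $M_i=\lceil\sqrt N\rceil\lceil\log N\rceil^i$, for those $i\ge0$ with $M_{i+1}\le N$. There are at least $\log N/(3\log\log N)$ such $i$. Each of the disjoint intervals $[M_i,M_{i+1})$ contains $[M_i,M_i\log M_i)$, and hence contains at least $\frac12c_0\log N$ indices $n$ with $F_n\ne0$. For each such $n$, \eqref{eq:Fn} gives an $n'\in[n-t,n]$ with $\abs{\epsilon_{n'}}\ge\delta$. A given $n'$ arises from at most $t+1$ values of $n$, and $\frac12\sqrt N\le n'<N$. The theorem follows with $c_1=c_0/(6(t+1))$.
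\end{proof}

Before returning to tilings we record the case $d=1$. The earlier bounds were $c\log N$ in (i) and a negative power of $\log\abs{y}$ in (ii); see \cite{Ke,BS,GY}. As usual, the integers greater than one count as Pisot numbers.

\begin{corollary}\label{cor:bernoulli}
Let $\lambda>1$ be a real algebraic number that is neither a Pisot nor a Salem number.
\begin{enumerate}
\item[(i)] There are $\delta,c_1,N_0>0$ such that, for all $\xi\in[1,\lambda]$ and $N\ge N_0$, at least $c_1(\log N)^2/\log\log N$ integers $0\le n<N$ satisfy $\norm{\xi\lambda^n}_{\R/\Z}\ge\delta$.
\item[(ii)] Let $\nu$ be the law of $\sum_{n\ge0}\eta_n\lambda^{-n}$, where the $\eta_n\in\{0,1\}$ are independent and equal to $1$ with probability $p\in(0,1)$. There is $c>0$ such that $\abs{\widehat\nu(y)}=\mathcal O(e^{-c\Psi(\abs{y})})$ as $\abs{y}\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{thm:recurrence} for $\chi=X-\lambda$. For (ii), write $\abs{y}=\xi\lambda^N$ with $\xi\in[1,\lambda]$. For some $c_p>0$ we have
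\[
\abs{\widehat\nu(y)}=\prod_{n\ge0}\big|1-p+p\,e[y\lambda^{-n}]\big|\le\exp\Big(-c_p\sum_{0\le n<N}\norm{\xi\lambda^n}_{\R/\Z}^2\Big).
\]
Now use (i) and $\log N\sim\log\log\abs{y}$.
\end{proof}

\section{Uniform bounds for self-affine tilings}

\begin{theorem}\label{thm:twisted}
Let $\zeta$ be a primitive, strongly totally non-Pisot substitution of $\R^d$ with finite local complexity, and let $0<\kappa\le1$. There exist $c=c(\zeta)>0$ and $C=C(\zeta,\kappa)$ such that, for every $\kappa$-H\"older function $f$ of zero mean,
\[
\abs{S^f_R(\bX,\om)}\le C\norm{f}_{C^\kappa}R^de^{-c\Psi(R)}
\]
for all $\bX\in\XX$, $\om\in\R^d$ and $R\ge100$.
\end{theorem}

\begin{proof}
We may assume that $\norm{f}_{C^\kappa}\le1$ and that $R$ is large. Implied constants depend only on $\zeta$ and $\kappa$. Put
\[
N=\Big\lfloor\frac{\log R}{2\log\norm{L}}\Big\rfloor,\qquad k=\floor{N^{1/6}}.
\]
Then $(\log N)^2/\log\log N\sim\Psi(R)$. Errors of size $R^{-1/2}$, or $e^{-\beta k}$ with fixed $\beta>0$, are $\mathcal O(e^{-\Psi(R)})$ and hence acceptable.

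For $n\le N$, the tiling $\bX$ is a union of supertiles of order $n$, each of diameter $\mathcal O(\sqrt R)$. Those contained in $C_R$ cover all of it except a proportion $\mathcal O(R^{-1/2})$. Therefore
\begin{equation}\label{eq:reduction}
(2R)^{-d}\abs{S^f_R(\bX,\om)}\le\sup_{\mathcal T}\abs{I^f(\bX,\mathcal T,\om)}+\mathcal O(R^{-1/2}),
\end{equation}
where $\mathcal T$ runs over the supertiles of order $n$ in $\bX$.

\medskip
\noindent\textbf{Case 1:} $\norm{L}^{-3k}\le\abs{\om}\le\norm{L}^{3k}$.
Choose $i$ maximizing $\abs{\om\cdot\bv_i}$, and let $x_l=\om\cdot L^l\bv_i$. By the Cayley--Hamilton theorem, $x$ is a $\chi$-recurrence for the characteristic polynomial $\chi$ of $L$. All roots of $\chi$ satisfy condition (1) of Theorem \ref{thm:recurrence}. Since $\bv_1,\dots,\bv_d$ is a basis, $\norm{x}$ is comparable to $\abs{\om}$. Thus $\big|\log\norm{x}\big|=\mathcal O(k)$, which is less than $N^{1/5}$.

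Theorem \ref{thm:recurrence} gives a set $\mathcal G\subset[k,N)$ of at least $c_1(\log N)^2/\log\log N$ integers $l$ with $\norm{x_l}_{\R/\Z}\ge\delta$. Some residue class modulo $\ell$ contains at least $\#\mathcal G/\ell$ of them. For these $l$ the intervals $[l,l+\ell)$ are disjoint, and all but at most one lie in $[k,N)$. By \eqref{eq:cocycle} and Lemma \ref{lem:contraction},
\[
\norm{\Pi_{k,N}(\om)}_\infty\le(1-\mathfrak m\delta^2)^{\#\mathcal G/\ell-1}=\mathcal O(e^{-c\Psi(R)})
\]
for some $c=c(\zeta)\in(0,1)$. We conclude by Lemma \ref{lem:approx} and \eqref{eq:reduction} with $n=N$.

\medskip
\noindent\textbf{Case 2:} $\abs{\om}<\norm{L}^{-3k}$.
Let $\boldsymbol\pi$ be the stationary probability vector of $\mathcal P$, and put $z_k=\sum_i\pi_i\,\ba_k(\bzero)_i$. By the Perron--Frobenius theorem, the rows of $\mathcal P^k$ converge to $\boldsymbol\pi$ exponentially fast. After decreasing $\beta$, Lemma \ref{lem:approx} therefore gives
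\[
I^f(\bY,\mathcal T,\bzero)=z_k+\mathcal O(e^{-\beta k})
\]
for every $\bY\in\XX$ and every supertile $\mathcal T\subset\bY$ of order $2k$. Decomposing a sufficiently large cube $C_{R'}$ into such supertiles, we get $(2R')^{-d}S^f_{R'}(\bY,\bzero)=z_k+\mathcal O(e^{-\beta k})$, uniformly in $\bY$. The left side has zero integral with respect to $\mu$, so $z_k=\mathcal O(e^{-\beta k})$.

On the support of a supertile $\mathcal T\subset\bX$ of order $2k$, the function $e[\om\cdot\bs]$ varies by $\mathcal O(\abs{\om}\norm{L}^{2k})=\mathcal O(\norm{L}^{-k})$. Hence $I^f(\bX,\mathcal T,\om)=\mathcal O(e^{-\beta k}+\norm{L}^{-k})$, and we conclude by \eqref{eq:reduction} with $n=2k$.

\medskip
\noindent\textbf{Case 3:} $\abs{\om}>\norm{L}^{3k}$.
Let $\bh=\om/(2\abs{\om}^2)$, so that $e[\om\cdot\bh]=-1$ and $\abs{\bh}\le\norm{L}^{-3k}$. Translating the domain of integration by $\bh$ gives
\[
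2S^f_R(\bX,\om)=\int_{C_R}e[\om\cdot\bs]\big(f(\phi_{\bs}\bX)-f(\phi_{\bs+\bh}\bX)\big)\,d\bs+\mathcal O(R^{d-1}).
\]
The right side is $\mathcal O(R^d\norm{L}^{-3\kappa k}+R^{d-1})$, which is acceptable.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\zeta$ be a primitive, strongly totally non-Pisot substitution of $\R^d$ with finite local complexity, and let $0<\kappa\le1$. There exist $c=c(\zeta)>0$ and $C=C(\zeta,\kappa)$ such that the following hold for every $\kappa$-H\"older function $f$ of zero mean.
\begin{enumerate}
\item[(i)] For all $\om\in\R^d$ and $0<r\le1/100$,
\[
\sigma_f(C_r^{\om})\le C\norm{f}_{C^\kappa}^2\exp\Big(-c\,\frac{(\log\log(1/r))^2}{\log\log\log(1/r)}\Big).
\]
\item[(ii)] For all $g\in L^2(\XX,\mu)$ and $R\ge100$,
\[
\frac1{R^d}\int_{C_R}\abs{\langle f\circ\phi_{\bs},g\rangle}^2d\bs\le C\norm{f}_{C^\kappa}^2\norm{g}_2^2\exp\Big(-c\,\frac{(\log\log R)^2}{\log\log\log R}\Big).
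\]
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:spectral} with Theorem \ref{thm:twisted}. For (i) take $R=1/(4r)$, and note that $2\Psi(R)\ge\Psi(1/r)$ when $r$ is small. For the other values of $r$, the bound $\sigma_f(\R^d)\le\norm{f}_\infty^2$ suffices.
\end{proof}

\begin{remark}
In particular, the estimates of \cite[Theorems 5.3, 5.4, 6.4 and 6.5]{MM} hold with an arbitrarily large exponent of the logarithm. The last two of those theorems are written with $\norm{f}_\infty$. Their proofs rely on \cite[Proposition 4.1]{MM}, which involves the Lipschitz norm, and we read them with that norm.
\end{remark}

\begin{remark}
The same rate, with a smaller $c$, holds for zero mean functions \eqref{eq:cyl} in which $\psi_i$ is Lipschitz on the interior of $\Omega_i$ and zero elsewhere, with a jump allowed at the boundary. This includes the centred indicator functions of the tile types. Indeed, multiply $\psi_i$ by $\min(1,\dist(\cdot,\R^d\setminus\Omega_i)/\epsilon)$. The resulting function is $1$-H\"older with norm $\mathcal O(1/\epsilon)$. By Lemma \ref{lem:boundary}, both the mean and $R^{-d}S^f_R$ change by $\mathcal O(\epsilon^b)$. Now subtract the mean and apply Theorem \ref{thm:twisted} with $\epsilon=e^{-c\Psi(R)/2}$.
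\end{remark}

\begin{remark}
A count of order $N$ in Theorem \ref{thm:recurrence}, which is what a power rate of weak mixing would call for, is out of reach of our argument: Step 1 in the proof of Theorem \ref{thm:digits} can align only $\mathcal O(\log M)$ exponents. The argument also needs $\abs{\alpha}_v<1$, so it gives nothing in the Salem case studied in \cite{MS}.
\end{remark}

\end{document}
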